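\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{obs}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\tr}{tr}

\title[Stability of semigeostrophic flows]{Stability of Lagrangian solutions to the semigeostrophic equations under narrow convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Faria, Lopes Filho and Nussenzveig Lopes proved that semigeostrophic Lagrangian flows converge, along a subsequence and for almost every time, when the initial potential vorticities converge strongly in $L^1$ with uniformly bounded supports. We show that narrow convergence of arbitrary measures to an integrable limit is enough. No condition on supports or moments is needed, and the flows converge uniformly in time as soon as the dual solutions converge. The result extends to a class of singular limits, but it fails at every measure that charges a $C^{1,1}$ surface, and so at every smooth potential vortex sheet. The main tool is a uniqueness theorem: for a time-dependent convex Hamiltonian in the plane, almost every trajectory is met by no other trajectory.
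\end{abstract}

\maketitle

\section{The semigeostrophic system and its characteristics}

The semigeostrophic equations \cite{Ho} describe rotating flows at large scales, including the formation of fronts. In dual variables they become a transport equation for a measure, the potential vorticity, whose velocity comes from an optimal transport problem. For compactly supported data, the dual problem was solved by Benamou and Brenier \cite{BB} in $L^p$, $p>3$, by Lopes Filho and Nussenzveig Lopes \cite{LN} in $L^1$, and by Loeper \cite{Lo} for measures. Cullen and Feldman \cite{CF} constructed Lagrangian flows in physical space, for $p>1$, by composing two optimal maps with the flow given by Ambrosio's theory \cite{Am}.

Faria, Lopes Filho and Nussenzveig Lopes studied the stability of this construction. In \cite[Theorem 3.1]{FLN} the initial potential vorticities converge strongly in $L^1$ and are supported in a fixed ball. One extracts a subsequence along which the dual solutions converge. Along a further subsequence the flows converge in $L^r$, $r<\infty$, for almost every time. The same paper shows that this fails when the limit is a Dirac mass, and asks whether the theory extends to continuous measures such as potential vortex sheets. For measure data, Feldman and Tudorascu \cite{FT13,FT15} developed weaker notions of solution. In particular, they proved existence and weak stability of relaxed Lagrangian solutions, in which transport plans replace the flow. We know of no result on strong convergence of the flows of this system beyond \cite{FLN}.

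Our main result, Theorem \ref{main}, gives strong convergence of the flows, uniformly in time and with no second extraction, when arbitrary measures converge narrowly to an integrable limit. The difficulty is that there is no uniform integrability. A priori, the approximating particles could concentrate on the exceptional set of Ambrosio's flow, and the limit could become singular at positive times. We exclude both in Sections 2 and 3. We also answer the question raised in \cite{FLN}. Stability extends to some singular continuous measures, but a density plus any combination of smooth sheets, filaments and point masses is stable only if it is a density (Theorem \ref{nec}).

Fix $T>0$ and a connected open set $\Omega\subset B(0,S)\subset\R^3$ with Lipschitz boundary. For the velocity $u$ and the modified pressure $P$, which is convex in $x$, the system reads
\[
(\partial_t+u\cdot\nabla)\nabla P=J(\nabla P-x),\qquad \operatorname{div}u=0,\qquad u\cdot n|_{\partial\Omega}=0,
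\]
where $J(X_1,X_2,X_3)=(-X_2,X_1,0)$. We put $R_t=e^{tJ}$.

Write $\chi_E$ for Lebesgue measure restricted to $E$. Let $\M$ be the set of nonnegative Borel measures on $\R^3$ of mass $|\Omega|$, with the topology of narrow convergence $\wto$, that is, convergence against bounded continuous functions. By McCann's theorem \cite{Mc}, for each $\alpha\in\M$ there is a convex function $P$ on the convex hull of $\Omega$ with $\nabla P\#\chi_\Omega=\alpha$, and $\nabla P$ is unique a.e.\ in $\Omega$. No moment condition is required. We normalize $P$ to vanish at a fixed point of $\Omega$ and call it the \emph{potential} of $\alpha$. The function
\[
P^*(X)=\sup_{x\in\Omega}\{x\cdot X-P(x)\}
\]
is convex and $S$-Lipschitz, and $x\in\partial P^*(\nabla P(x))$ for a.e.\ $x\in\Omega$.

\begin{defi}
A curve $\alpha\in C([0,T];\M)$, with potentials $P_t$, is a \emph{weak solution} if, for all $t$ and all $\phi\in C^1_c(\R^3)$,
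\begin{equation}\label{weak}
\int\phi\,d\alpha_t-\int\phi\,d\alpha_0=\int_0^t\!\!\int_\Omega\nabla\phi(\nabla P_s(x))\cdot J(\nabla P_s(x)-x)\,dx\,ds .
\end{equation}
A \emph{characteristic} of $\alpha$ is a Lipschitz curve $\gamma:[0,T]\to\R^3$ such that $\dot\gamma\in J(\gamma-\partial P_t^*(\gamma))$ for a.e.\ $t$.
\end{defi}

For compactly supported data these are the weak solutions of \cite[Section 2]{Lo}, where they are shown to exist.

\begin{defi}
A \emph{characteristic flow} of a weak solution $\alpha$ is a pair of Borel maps $Z,F:\Omega\times[0,T]\to\R^3$ such that:
\begin{enumerate}
\item[(i)] for a.e.\ $x$, the curve $Z(x,\cdot)$ is a characteristic starting at $\nabla P_0(x)$;
\item[(ii)] for every $t$, $F_t\in\partial P_t^*(Z_t)$ a.e.\ in $\Omega$.
\end{enumerate}
We call $F$ a \emph{Lagrangian flow} if moreover $F\in C([0,T];L^1(\Omega))$, $F_0=\mathrm{id}$, each $F_t$ is a measure preserving bijection of $\Omega$ up to null sets, $Z_t=\nabla P_t\circ F_t$, and $\partial_tZ=J(Z-F)$ a.e.
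\end{defi}

For compactly supported data, $(P,F)$ is then a Lagrangian solution in the sense of \cite{CF,FLN}. Conversely, the chain rule shows that each of their Lagrangian solutions gives a weak solution with a Lagrangian flow. Characteristic flows are more general. For the discrete solutions of \cite{BEPW,FT13}, one may let $Z$ follow the atoms and $F$ follow the centroids of their cells.

\begin{defi}
A measure on $\R^3=\R^2\times\R$ is \emph{layered} if it is absolutely continuous with respect to $\Leb^2\otimes\nu$ for some finite measure $\nu$ on $\R$ without atoms.
\end{defi}

Every integrable density is layered. So is the product of a planar density with a Cantor measure.

\section{Convex Hamiltonians in the plane}

In this section $J$ is the planar rotation by a right angle. A \emph{Hamiltonian} is a continuous function $H$ on $[0,T]\times\R^2$ such that each $H_t$ is convex and $S$-Lipschitz. A \emph{trajectory} is a Lipschitz curve $\gamma:[0,T]\to\R^2$ with $J\dot\gamma(t)\in\partial H_t(\gamma(t))$ for a.e.\ $t$. It is \emph{isolated} if every trajectory that agrees with it at one time agrees with it at all times.

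\begin{teo}\label{ode}
Let $G_t=\{\gamma(t):\gamma\text{ is isolated}\}$. Then $G_t$ is a Borel set with null complement. The map $\Phi_t:G_0\to G_t$, $\gamma(0)\mapsto\gamma(t)$, is a homeomorphism and preserves Lebesgue measure.
\end{teo}

Ambrosio's theorem \cite{Am} gives uniqueness only among flows with bounded compression. For divergence-free fields in $\R^d$, uniqueness of the trajectory from almost every point holds in $W^{1,p}$, $p>d$, by Caravenna and Crippa \cite{CC}, and when the gradient is in $L^{d,1}$, by Bru\'e, Colombo and De Lellis \cite{BCD}. It fails for $p<d$ \cite{BCD,PS}. Our fields are only $BV$, and convexity takes the place of integrability.

From \cite{CC} we take the idea of using an estimate centered on just one of the two curves. The optimization over anisotropic neighborhoods goes back to Bouchut \cite{Bo} and Ambrosio \cite{Am}. Estimates for trajectories leaving thin tubes are central to \cite{BiBo}. The next lemma is classical, and the one after it is related to Alberti's rank-one theorem \cite{Al}.

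\begin{lema}\label{grad}
Let $H$ be convex on $\R^2$, $|X-Y|\le r$, $p\in\partial H(X)$ and $q\in\partial H(Y)$. Then $|p-q|\le r^{-1}\Delta H(B(X,4r))$.
\end{lema}

\begin{proof}
Let $v=H-H(X)-p\cdot(\,\cdot-X)\ge0$, and let $m(\rho)$ be its mean on $\partial B(X,\rho)$. Convexity gives $m(2r)\le m(4r)/2$, so
\[
\frac{m(4r)}2\le m(4r)-m(2r)=\int_{2r}^{4r}\frac{\Delta H(B(X,\rho))}{2\pi\rho}\,d\rho\le\frac{\log2}{2\pi}\Delta H(B(X,4r)).
\]
Since $v$ is subharmonic, Poisson's formula gives $v\le3m(4r)$ in $B(X,2r)$. As $q-p\in\partial v(Y)$, we get $r|q-p|\le3m(4r)$. Finally, $3\log2<\pi$.
\end{proof}

Let $\mathcal A$ be the set of positive definite symmetric $2\times2$ matrices of determinant one. For every symmetric $K\ge0$,
\begin{equation}\label{amgm}
\inf_{A\in\mathcal A}\tr(AK)=2\sqrt{\det K}.
\end{equation}

\begin{lema}\label{det}
Let $H$ be convex and $S$-Lipschitz on $\R^2$, and write $D^2H=K\,\Delta H$. Then the measure $\theta=\sqrt{\det K}\,\Delta H$ is absolutely continuous.
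\end{lema}

\begin{proof}
Let $\rho_\eps$ be a nonnegative mollifier and $H^\eps=H*\rho_\eps$. By \eqref{amgm}, $2\theta*\rho_\eps\le\tr(AD^2H^\eps)$ for all $A\in\mathcal A$, so $(\theta*\rho_\eps)^2\le\det D^2H^\eps$. The map $\nabla H^\eps$ is injective on the set where $\det D^2H^\eps>0$, and it is bounded by $S$. Hence $\|\theta*\rho_\eps\|_{L^2}^2\le\pi S^2$, and $\theta\in L^2$.
\end{proof}

\begin{lema}\label{closed}
Let $H^n\to H$ be Hamiltonians converging locally uniformly. Every bounded sequence $\gamma^n$ of trajectories of $H^n$ has a subsequence converging uniformly to a trajectory of $H$.
\end{lema}

\begin{proof}
Along a subsequence, $\gamma^n\to\gamma$ uniformly and $\dot\gamma^n\to\dot\gamma$ weakly-$*$ in $L^\infty$. For each rational $Y$, the inequality $H^n_t(Y)\ge H^n_t(\gamma^n)+J\dot\gamma^n\cdot(Y-\gamma^n)$ passes to the limit for a.e.\ $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ode}]
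\emph{Step 1.} Mollify $H$ in space. The flows of the mollified Hamiltonians preserve area. Push $\Leb^2$ forward by these flows to the locally compact space of $S$-Lipschitz curves, and take a vague limit $\sigma$ along a subsequence. The evaluation maps $e_t(\gamma)=\gamma(t)$ are proper, so
\begin{equation}\label{marg}
e_t\#\sigma=\Leb^2\quad\text{for all }t.
\end{equation}
By Lemma \ref{closed}, $\sigma$ is concentrated on trajectories of $H$, and a trajectory passes through every point of $[0,T]\times\R^2$.

Call $(\tau,\gamma(\tau))$ a \emph{branching point} of a trajectory $\gamma$ if, for some trajectory $\zeta$, the time $\tau$ is a boundary point in $[0,T]$ of the closed set $\{\zeta=\gamma\}$. A trajectory without branching points is isolated. For $E\subset[0,T]\times\R^2$, let $\beta(E)$ be the outer $\sigma$-measure of the set of trajectories that have a branching point in $E$. Then $\beta$ is monotone and countably subadditive. We will show that $\beta=0$.

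\emph{Step 2.} Write $\mu=\Delta H_t\,dt=\mu^s+f\Leb^3$, with $\mu^s$ singular. We claim that, for bounded Borel sets $E$,
\begin{equation}\label{branch}
\beta(E)\le16\pi\,\mu^s(E).
\end{equation}
Fix $\Lambda>0$ and a relatively open set $O\subset[0,T]\times\R^2$. Put $\mu_\Lambda=\mu^s+(f-\Lambda)_+\Leb^3$ and
\[
g_r(\gamma)=r^{-2}\mu_\Lambda\big(\{(t,Y)\in O:|Y-\gamma(t)|<4r\}\big).
\]
By \eqref{marg} and Tonelli's theorem, $\int g_r\,d\sigma=16\pi\mu_\Lambda(O)$.

Suppose that $\gamma$ has a branching point $(\tau,\gamma(\tau))\in O$, with companion $\zeta$. For small $r$, let $\tau_r$ be a time nearest to $\tau$ at which $|\zeta-\gamma|=r$, and let $I_r$ be the interval between $\tau$ and $\tau_r$. Then $|I_r|\to0$ as $r\to0$, and $|\zeta-\gamma|\le r$ on $I_r$. For small $r$ the tube $\{t\in I_r,\ |Y-\gamma(t)|<4r\}$ lies in $O$, and Lemma \ref{grad} gives
\[
1\le\frac1r\int_{I_r}|\dot\zeta-\dot\gamma|\,dt\le\frac1{r^2}\int_{I_r}\Delta H_t(B(\gamma(t),4r))\,dt\le g_r(\gamma)+16\pi\Lambda|I_r|.
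\]
Thus $\liminf_k g_{1/k}(\gamma)\ge1$, and Fatou's lemma yields $\beta(O)\le16\pi\mu_\Lambda(O)$. By outer regularity, $\beta(E)\le16\pi\mu_\Lambda(E)$. Letting $\Lambda\to\infty$ proves \eqref{branch}.

\emph{Step 3.} Write $D^2H_t\,dt=K\mu$, with $K$ a Borel field of nonnegative matrices. Lemma \ref{det}, applied for a.e.\ $t$, gives $\sqrt{\det K}\,\mu\ll\Leb^3$. Hence $\det K=0$ holds $\mu^s$-a.e.

Let $A\in\mathcal A$ and $M=A^{1/2}$. Since $MJM=J$, the map $\gamma\mapsto M^{-1}\gamma$ takes trajectories of $H$ to trajectories of $H_t\circ M$. It preserves \eqref{marg}, and $\Delta(H_t\circ M)$ is the pullback of $\tr(AD^2H_t)$. Step 2 did not use the value of the Lipschitz constant, so in these coordinates it gives
\[
\beta(E)\le16\pi\int_E\tr(AK)\,d\mu^s .
\]
Let $\{A_i\}$ be dense in $\mathcal A$ and let $\eps>0$. By \eqref{amgm}, a bounded Borel set $E$ splits into a $\mu^s$-null set and disjoint Borel sets $E_i$ with $\tr(A_iK)<\eps$ on $E_i$. Subadditivity gives $\beta(E)\le16\pi\eps\mu^s(E)$. Therefore $\beta=0$, and $\sigma$-a.e.\ trajectory is isolated.

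\emph{Step 4.} Consider the trajectories $\gamma$ with $|\gamma(0)|\le k$ which meet a trajectory $\zeta$ with $\|\zeta-\gamma\|_\infty\ge1/k$. By Lemma \ref{closed} they form a compact set. So the non-isolated trajectories form a $\sigma$-compact set. Its image under $e_t$ is $\R^2\setminus G_t$, and no isolated trajectory passes through this image at time $t$. Now \eqref{marg} shows that $\R^2\setminus G_t$ is null and that $\Phi_t$ preserves measure. The continuity of $\Phi_t$ and $\Phi_t^{-1}$ follows from Lemma \ref{closed} and uniqueness.
\end{proof}

\section{Stability in physical space under narrow convergence}

We can now state the main result.

\begin{teo}\label{main}
Let $\alpha_0^n\wto\alpha_0$ in $\M$. Let $\alpha^n$ be any weak solutions with data $\alpha_0^n$, and let $(Z^n,F^n)$ be any characteristic flows of $\alpha^n$. Then there are a subsequence and a weak solution $\alpha$ such that $\alpha_t^n\wto\alpha_t$ for every $t$.

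Fix any such subsequence. Let $E\subset\Omega$ be a Borel set for which $\nabla P_0\#\chi_E$ is layered. For a.e.\ $x\in E$, exactly one characteristic $Z(x,\cdot)$ of $\alpha$ starts at $\nabla P_0(x)$. For every $t$, the map $F_t=\nabla P_t^*\circ Z_t$ is defined a.e.\ in $E$. Moreover:
\begin{enumerate}
\item[(i)] $Z^n(x,\cdot)\to Z(x,\cdot)$ uniformly on $[0,T]$, for a.e.\ $x\in E$;
\item[(ii)] $F^n_t\to F_t$ a.e.\ in $E$, for every $t\in[0,T]$;
\item[(iii)] $\sup_{0\le t\le T}\|F^n_t-F_t\|_{L^r(E)}\to0$ for every $r\in[1,\infty)$.
\end{enumerate}
If $\alpha_0$ is layered, in particular if $\alpha_0\in L^1(\R^3)$, one can take $E=\Omega$. Then $F$ is a Lagrangian flow, and $(Z,F)$ is the only characteristic flow of $\alpha$ up to null sets.
\end{teo}

For a general $\alpha_0$, the theorem applies to the particles that carry its absolutely continuous part. The proof needs three auxiliary results. The first two extend facts from \cite{Lo} to data without compact support.

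\begin{lema}\label{pot}
Let a sequence converge in $\M$, with potentials $P^n$ and limit potential $P$. Then $\nabla P^n\to\nabla P$ a.e.\ in $\Omega$, and $(P^n)^*\to P^*$ locally uniformly.
\end{lema}

\begin{proof}
If $B(y,\delta)\subset\Omega$ and $p\in\partial P^n(y)$, monotonicity gives $|\nabla P^n|\ge|p|/2$ on a quarter of $B(y,\delta)$. By tightness, the $P^n$ are locally uniformly Lipschitz in $\Omega$. They are therefore locally uniformly bounded in $\Omega$ and, by convexity, in its convex hull. Along a locally uniformly convergent subsequence the gradients converge a.e., so the limit equals $P$ in $\Omega$ by uniqueness. Thus $P^n\to P$ locally uniformly in $\Omega$, $\nabla P^n\to\nabla P$ a.e., and $\liminf(P^n)^*\ge P^*$.

For the opposite inequality, fix $X$ and put $f_n(x)=x\cdot X-P^n(x)$. Take $x_n\in\Omega$ with $f_n(x_n)\ge(P^n)^*(X)-1/n$. We may assume that $x_n\to x_\infty$. Since $\partial\Omega$ is Lipschitz, there is a segment $(x_\infty,y]\subset\Omega$. For $0<\eps<1$, concavity gives
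\[
\limsup_n\big[(1-\eps)f_n(x_n)+\eps f_n(y)\big]\le\lim_nf_n((1-\eps)x_n+\eps y)\le P^*(X).
\]
Now let $\eps\to0$. The convergence is locally uniform because each $(P^n)^*$ is $S$-Lipschitz.
\end{proof}

\begin{lema}\label{comp}
Every weak solution has the form $\alpha_t=e_t\#\xi$, where $\xi$ is a measure concentrated on its characteristics. A sequence of weak solutions with convergent data has a subsequence converging in $C([0,T];\M)$ to a weak solution. Weak solutions exist for every datum in $\M$.
\end{lema}

\begin{proof}
Let $b_t(X)$ be the conditional mean of $x$, given $t$ and $\nabla P_t(x)=X$. The set $\partial P_t^*(X)$ is closed and convex, so it contains $b_t(X)$ for $\alpha_t\,dt$-a.e.\ $(t,X)$. By \eqref{weak}, $\alpha$ solves the continuity equation with velocity $J(X-b_t(X))$. Hence $R_{-t}\#\alpha_t$ solves a continuity equation with bounded Borel velocity. By the superposition principle \cite[Theorem 8.2.1]{AGS}, a narrowly continuous nonnegative solution of such an equation consists of the time marginals of a measure on integral curves. This gives $\xi$.

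For a characteristic $\gamma$, the curve $R_{-t}\gamma(t)$ is $S$-Lipschitz. So the measures $\xi^n$ are tight if the data converge. Along a narrowly convergent subsequence, $\alpha^n_{t_n}\wto\alpha_t$ whenever $t_n\to t$. Lemma \ref{pot} and dominated convergence let us pass to the limit in \eqref{weak}. Existence follows by approximating the datum with compactly supported measures.
\end{proof}

\begin{prop}\label{flow}
Let $\alpha$ be a weak solution. Define $G_t\subset\R^3$ and $\Phi_t:G_0\to G_t$ as in Theorem \ref{ode}, using characteristics. Then $G_t$ is Borel and $\Phi_t$ is a homeomorphism. If $\lambda=\Leb^2\otimes\nu$ with $\nu$ $\sigma$-finite, then $\lambda(\R^3\setminus G_t)=0$ and $\Phi_t\#\lambda=\lambda$. Finally,
\begin{equation}\label{transp}
\alpha_t|_{G_t}=\Phi_t\#(\alpha_0|_{G_0}).
\end{equation}
\end{prop}

\begin{proof}
The subdifferential of the restriction of a finite convex function to a plane is the projection of its subdifferential. Therefore $\gamma$ is a characteristic if and only if $R_{-t}\gamma(t)=(y(t),z)$, where $z$ is constant and $y$ is a trajectory of
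\[
H^z_t(Y)=P_t^*(R_t(Y,z)).
\]
By Lemma \ref{pot}, this function is continuous in $(t,Y,z)$. So Lemma \ref{closed} holds for characteristics, and the topological assertions follow as in Step 4 above. The assertions on $\lambda$ follow from Theorem \ref{ode} in each horizontal plane and Fubini's theorem. For \eqref{transp}, restrict the measure $\xi$ of Lemma \ref{comp} to the isolated characteristics.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{comp} provides the subsequence. It also shows that convergence for every $t$ implies convergence in $C([0,T];\M)$. By Lemma \ref{pot}, $(P^n)^*\to P^*$ locally uniformly in $[0,T]\times\R^3$, and $\nabla P_0^n\to\nabla P_0$ a.e.

Let $\nabla P_0\#\chi_E\ll\lambda=\Leb^2\otimes\nu$, where $\nu$ has no atoms. By Proposition \ref{flow}, $\nabla P_0(x)\in G_0$ for a.e.\ $x\in E$. This gives the unique characteristic $Z(x,t)=\Phi_t(\nabla P_0(x))$. By Lemma \ref{closed}, every subsequence of $Z^n(x,\cdot)$ has a further subsequence converging to a characteristic that starts at $\nabla P_0(x)$. This proves (i).

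On each line parallel to a coordinate axis, the corresponding partial derivative of a convex function exists outside a countable set. Since $\nu$ has no atoms, $P_t^*$ has all three partial derivatives $\lambda$-a.e. Being convex, it is differentiable $\lambda$-a.e. As $Z_t\#\chi_E\ll\lambda$, the map $F_t$ is defined a.e.\ in $E$.

Let $t_n\to t$. For a.e.\ $x\in E$ we have
\[
F^n_{t_n}(x)\in\partial(P^n_{t_n})^*(Z^n(x,t_n)),\qquad Z^n(x,t_n)\to Z(x,t).
\]
Every limit point of the bounded sequence $F^n_{t_n}(x)$ thus belongs to $\partial P_t^*(Z(x,t))=\{F_t(x)\}$. Hence $F^n_{t_n}\to F_t$ a.e.\ in $E$ and in $L^r(E)$. The same argument gives $F_{t_n}\to F_t$ in $L^r(E)$. These two facts prove (ii), (iii) and the continuity of $F$ in time.

Suppose now that $\alpha_0\ll\lambda$. By \eqref{transp} and conservation of mass, $\alpha_t=\Phi_t\#\alpha_0\ll\lambda$. Since $P_t^*$ is differentiable $\alpha_t$-a.e., the maps $\nabla P_t$ and $\nabla P_t^*$ are inverse to each other up to sets that are null for $\chi_\Omega$ and $\alpha_t$. So $F_t=\nabla P_t^*\circ\Phi_t\circ\nabla P_0$ is a measure preserving bijection, $F_0=\mathrm{id}$, and $Z_t=\nabla P_t\circ F_t$. For a.e.\ $(x,t)$ the inclusion defining a characteristic reduces to $\partial_tZ=J(Z-F)$. Finally, any other characteristic flow has the same $Z$, and therefore the same $F$.
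\end{proof}

\begin{obs}
Taking $\lambda=\Leb^3$ in Proposition \ref{flow} shows that the singular part of a weak solution has constant mass. In particular, every measure-valued weak solution with $\alpha_0\in L^1$ stays in $L^1$, equals $\alpha_0\circ\Phi_t^{-1}$, and has a Lagrangian flow. This applies to the limits of the semi-discrete scheme of \cite{BEPW}, whose centroid flows converge strongly by Theorem \ref{main}.
\end{obs}

\begin{obs}
Suppose that $\alpha_0^n\wto\alpha_0$ and that Lagrangian flows $F^n$ converge in $C([0,T];L^1)$. Integrating $\partial_tZ^n=J(Z^n-F^n)$ shows that $\alpha^n_t=Z_t^n\#\chi_\Omega$ converges. So, for layered $\alpha_0$, the flows converge \emph{if and only if} the dual solutions do. We make no claim about uniqueness in dual variables.
\end{obs}

\section{Stability for the shallow water system}

In the shallow water model \cite{CG,CF}, $\Omega$ is planar, $P=h+|x|^2/2$ is convex, $h\ge0$ is the height, and $\alpha_t=\nabla P_t\#(h_t\,dx)$. For a Lagrangian solution $(P,F)$ in the sense of \cite{CF}, the pair formed by $Z_t=\nabla P_t\circ F_t$ and $F_t$ has the two properties of a characteristic flow a.e.\ in $\{h_0>0\}$. We take convergence of the heights as a hypothesis. It plays the role of convergence of the dual solutions.

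\begin{teo}
Let $(P^n,F^n)$ be Lagrangian solutions of the shallow water system such that $P^n\to P$ in $C(\overline\Omega\times[0,T])$. Assume that $\nabla P_0\#(h_0\,dx)\in L^1(\R^2)$. Then $F_t=\nabla P_t^*\circ\Phi_t\circ\nabla P_0$ is defined $h_0$-a.e., and
\[
\sup_{0\le t\le T}\int_\Omega|F_t^n-F_t|^r\,h_0\,dx\to0\qquad\text{for every }r\in[1,\infty).
\]
\end{teo}

\begin{proof}
We have $(P^n)^*\to P^*$ uniformly and $\nabla P_0^n\to\nabla P_0$ a.e. Each point of $E=\{h_0>0\}$ belongs to $\{h_0^n>0\}$ for large $n$, and $\nabla P_0\#\chi_E\ll\Leb^2$. The proof of (i)--(iii) now applies with $\lambda=\Leb^2$, using Theorem \ref{ode} for $H_t=P_t^*\circ R_t$.
\end{proof}

\section{Sheets and other singular potential vorticities}

We return to the incompressible system. Call $\alpha_0\in\M$ \emph{stable} if every sequence of Lagrangian flows whose data are bounded, compactly supported densities converging narrowly to $\alpha_0$ is relatively compact in $C([0,T];L^1(\Omega))$. By Theorem \ref{main}, layered measures are stable.

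\begin{teo}\label{nec}
If $\alpha_0$ is stable, then $\nabla P_0$ is injective outside a null set, and $\alpha_0$ gives no mass to any $C^{1,1}$ surface. Consequently, the sum of a layered measure and a nonnegative measure carried by countably many $C^{1,1}$ surfaces is stable if and only if the second term vanishes.
\end{teo}

The example in \cite{FLN} is a single fast eddy. We will create such eddies in many long, thin cells.

Let $Q=\max_j\ell_j$ be the maximum of finitely many affine functions with distinct gradients. Its \emph{cells} are the sets $\Omega_j=\{x\in\Omega:Q=\ell_j\}$ of positive measure. We write $\bar f$ for the function that equals the mean of $f$ on each cell. In particular, $\bar x$ is the centroid of the cell of $x$. Constants $C$ below may depend on $Q$, $\Omega$ and $T$.

\begin{lema}\label{cells}
Let $P$ be a potential with bounded gradient, let $F$ preserve $\chi_\Omega$, and put $Z=\nabla P\circ F$. Let $m$ be the measure of the set of $x$ such that $F(x)$ is not in the cell of $x$. Then $\int Z\cdot F'\le\int Z\cdot F$ for every $F'$ preserving $\chi_\Omega$, and
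\begin{align}
\|Z-\bar Z\|_{L^1}&\le C\int_\Omega Z\cdot(F-\bar x),\label{c1}\\
m^2+\|\bar F-\bar x\|_{L^\infty}^2&\le C\int_\Omega(Z-\nabla Q)\cdot(F-\bar x).\label{c2}
\end{align}
\end{lema}

\begin{proof}
We have $Z(x)\cdot y\le P^*(Z(x))+P(y)$, with equality at $y=F(x)$. So $\iint Z(x)\cdot y\,d\pi\le\int Z\cdot F$ whenever both marginals of $\pi$ are $\chi_\Omega$. This proves the first assertion.

Choose $w$ with $|w|\le1$ and $w\cdot(Z-\bar Z)=|Z-\bar Z|$. Let $\Sigma_j$ be the covariance matrix of the uniform probability on $\Omega_j$. For small $c>0$, let $\pi$ be carried by the sets $\Omega_j\times\Omega_j$, with density
\[
|\Omega_j|^{-1}\big[1+c\,(w-\bar w)(x)\cdot\Sigma_j^{-1}(y-\bar x)\big]\ge0 .
\]
Both marginals are $\chi_\Omega$, and the mean of $y$ given $x$ is $\bar x+c(w-\bar w)$. This gives \eqref{c1}.

Since $\int Q\circ F=\int Q$, and the right side of \eqref{c1} is nonnegative,
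\[
D:=\sum_j\int_{\Omega_j}(Q-\ell_j)\circ F=\int\nabla Q\cdot(\bar x-F)\le\int(Z-\nabla Q)\cdot(F-\bar x).
\]
The subset of $\Omega$ where $|\ell_i-\ell_j|<\delta$ for some $i\ne j$ has measure at most $C\delta$. Hence $m\le C\delta+D/\delta$ for all $\delta>0$, and $m^2\le CD$. Also $F\#\chi_{\Omega_j}\le\chi_\Omega$ differs from $\chi_{\Omega_j}$ by at most $2m$ in total variation. Thus $|\bar F-\bar x|\le Cm$, which proves \eqref{c2}.
\end{proof}

For a Lagrangian flow with compactly supported datum, put $\Psi(t)=\int_\Omega Z_t\cdot F_t$. By the first assertion of the lemma, $\Psi(s)-\Psi(t)$ lies between $\int(Z_s-Z_t)\cdot F_t$ and $\int(Z_s-Z_t)\cdot F_s$. Since $F$ is continuous in $L^2$, we recover the energy identity
\begin{equation}\label{energy}
\Psi'(t)=\int_\Omega J(Z_t-F_t)\cdot F_t=\int_\Omega JZ_t\cdot F_t .
\end{equation}

For $\eta>0$, the gradient of $Q+\eta|x|^2/2$ pushes $\chi_\Omega$ to a bounded, compactly supported density. Let $F^\eta$ be any Lagrangian flow with this datum.

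\begin{lema}\label{eddy}
Suppose that for each cell there is a function $a_j(x)=x_3-c_j\cdot(x_1,x_2)$ which varies by at most $\delta$ on $\Omega_j$. Then
\[
\liminf_{\eta\to0}\ \sup_{t\le\sqrt\eta}\|F^\eta_t-\mathrm{id}\|_{L^1}\ge\|x-\bar x\|_{L^1}-\delta|\Omega| .
\]
\end{lema}

\begin{proof}
Drop the superscript, and put $\tau=\sqrt\eta$ and $V=\tau^{-1}\int_0^\tau F_t\,dt$. For $t\le\tau$ we have $Z_t=\nabla Q+O(\tau)$ uniformly. By \eqref{c2}, $m\to0$ and $\bar F_t\to\bar x$, uniformly for $t\le\tau$. So \eqref{energy} gives
\[
\Psi(\tau)=\int\nabla Q\cdot\bar x+\tau\int J\nabla Q\cdot\bar x+o(\tau).
\]
On the other hand, $Z_\tau=\nabla Q+\tau J(\nabla Q-V)+O(\tau^2)$. Since $\bar V\to\bar x$ and $J\bar x\cdot\bar x=0$, the integral $\int Z_\tau\cdot\bar x$ has the same expansion as $\Psi(\tau)$. By \eqref{c1}, $\|Z_\tau-\bar Z_\tau\|_{L^1}=o(\tau)$. This means that $J(V-\bar V)\to0$ in $L^1$, so the horizontal components of $V-\bar x$ tend to zero in $L^1$.

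For each $t\le\tau$, we have $|a_j(F_t-\bar x)|\le\delta$ on $\Omega_j$ outside a set of measure at most $m$. Averaging in $t$ controls the vertical component, and $\limsup\|V-\bar x\|_{L^1}\le\delta|\Omega|$. It remains to note that $\|V-\mathrm{id}\|_{L^1}\le\sup_{t\le\tau}\|F_t-\mathrm{id}\|_{L^1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
\emph{Step 1: long cells.} Suppose that $\nabla P_0$ is not injective outside any null set. If $\nabla P_0(x)=\nabla P_0(y)$, then $P_0$ agrees on $[x,y]$ with its tangent affine function $\ell_x$ at $x$. Hence there are a ball $B\subset\Omega$, a number $L>0$ and a set $E\subset B$ of outer measure $v>0$ such that, for each $x\in E$, the function $\ell_x$ is \emph{long}. By this we mean that it agrees with $P_0$ on a segment of length $L$ contained in $B$.

Take points of differentiability $x_i$ dense in $\Omega$, and points $y_k$ dense in $E$. Put
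\[
Q=\max\{\ell_{x_1},\dots,\ell_{x_N},\ell_{y_1},\dots,\ell_{y_M}\}.
\]
As $N\to\infty$, $Q\to P_0$ locally uniformly in $\Omega$, whatever $M$ is. Fix $N$ and $x\in E$. Either $\ell_{x_i}(x)=P_0(x)$ for some $i\le N$, and then $\ell_{x_i}=\ell_x$ is long, or $\ell_{y_k}(x)>\max_{i\le N}\ell_{x_i}(x)$ for some $k$. In both cases a long function attains the maximum at $x$ for all large $M$. So we can choose $M$ such that the convex sets $K_j=\Omega_j\cap B$ belonging to long functions have total measure at least $v/2$. Each such $K_j$ of positive measure contains a segment of length $L$, and hence a non-vertical segment $I_j$ of length $L/2$.

\emph{Step 2: slicing.} For these cells, choose $a_j(x)=x_3-c_j\cdot(x_1,x_2)$ constant on $I_j$. For the other cells take $a_j=x_3$. Let $\delta=Lv/(1024|\Omega|)$, let $\varphi$ be the piecewise affine interpolant of $s^2$ on $\delta\mathbb Z$, and put
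\[
Q^\eps=\max_j(\ell_j+\eps\,\varphi\circ a_j).
\]
For small $\eps$, each cell of $Q^\eps$ lies in a slab $\{i\delta\le a_j\le(i+1)\delta\}$. As $\eps\to0$, it converges in measure to the intersection of that slab with $\Omega_j$.

Almost every chord of $K_j$ parallel to $I_j$ lies in exactly one slab. On a chord of length $l$, the integral of the distance to any fixed point is at least $l^2/4$. Let $l_j(x)$ be the length of the chord through $x$. Then $l_j\ge L/4$ on $\frac12(K_j+I_j)\subset K_j$, a set of measure at least $|K_j|/8$. So the centroids of the cells of $Q^\eps$ satisfy
\[
\liminf_{\eps\to0}\|x-\bar x\|_{L^1}\ge\frac14\sum_j\int_{K_j}l_j\,dx\ge\frac{Lv}{256}.
\]
Apply Lemma \ref{eddy} to $Q^\eps$, taking $N$ large, then $\eps$ small, then $\eta$ small. We obtain bounded, compactly supported data whose potentials converge locally uniformly to $P_0$, up to constants, and times $t_n\to0$ with $\|F^n_{t_n}-F^n_0\|_{L^1}\ge Lv/512$. These data converge narrowly to $\alpha_0$, and the flows are not equicontinuous. Thus $\alpha_0$ is not stable.

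\emph{Step 3: surfaces.} Suppose that $\nabla P_0$ is injective outside a null set and that $\alpha_0$ charges a $C^{1,1}$ surface. We use only the monotonicity of $\nabla P_0$, so we may rotate coordinates. We may then assume that $\alpha_0$ charges the graph of a function $g:\R^2\to\R$ whose gradient is bounded and $\Lambda$-Lipschitz. By Lusin's theorem, there is a compact set $K\subset\Omega$ with $|K|>0$ on which $\nabla P_0=(q,g(q))$ is continuous and injective. On $K$, put
\[
p(x)=(x_1,x_2)+x_3\nabla g(q(x))+(S\Lambda+1)\,q(x).
\]
Monotonicity of $\nabla P_0$ and Taylor's formula for $g$ give
\[
(p(x)-p(y))\cdot(q(x)-q(y))\ge|q(x)-q(y)|^2 .
\]
So $q$ is a Lipschitz function of $p$. It follows that $p$ is injective on $K$, and that $x$ is a Lipschitz function of $(p(x),x_3)$. The compact set $\{(p(x),x_3):x\in K\}$ meets each vertical line at most once, so it is null. Hence $|K|=0$, a contradiction.

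The last assertion of the theorem follows from this and Theorem \ref{main}.
\end{proof}

Even convergence for almost every time, which is the conclusion in \cite{FLN}, can fail at a smooth sheet. The proof below is a relative energy argument, in the spirit of \cite{MP,FT17}.

\begin{prop}
Let $\Omega=\mathbb D\times(0,1)$, where $\mathbb D$ is the unit disk, and let $\alpha_0\in\M$ be uniformly distributed on the lateral surface of $\Omega$. There are bounded, compactly supported densities $\alpha_0^n\wto\alpha_0$, with Lagrangian flows $F^n$, such that no subsequence of $F^n_t$ converges in $L^1(\Omega)$ for all $t$ in a set of positive measure.
\end{prop}

\begin{proof}
Weak solutions in $\Omega$ that are carried by $\{X_3=0\}$ are the weak solutions of the planar system in $\mathbb D$, so the latter exist. Adding $x_3^2/2$ to the potentials turns a planar solution into a solution in $\Omega$, and a planar Lagrangian flow $F$ into the flow $(F,x_3)$. We may therefore work in $\mathbb D$, where $P_0=|x|$. Theorem \ref{main} and Lemma \ref{cells} hold there with the same proofs.

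Let $z_1,\dots,z_N$ be equally spaced on the unit circle, $N\geq3$, and let $Q=\max_jz_j\cdot x$. The cells are sectors, and $\bar x=\kappa\nabla Q$ with $\kappa=\frac{2N}{3\pi}\sin\frac\pi N$. Consider the flow $F^\eta$. In the disk, $\int JZ_t\cdot F_t=\int J\nabla P_t\cdot x=0$. So $\Psi$ and $\|Z_t\|_{L^2}$ are constant in time.

Multiply $Z$ and $F$ by $R_{(\kappa-1)t}$, keeping the same names. Lemma \ref{cells} still applies, and $W=Z-\nabla Q$ satisfies
\begin{equation}\label{W}
\partial_tW=J\big(\kappa W-(F-\bar x)\big).
\end{equation}
Put $y=\|W\|_{L^2}^2$ and $b=\|\bar F-\bar x\|_{L^\infty}$. The two conservation laws give $\int Z\cdot(F-\bar x)=\kappa y/2+O(\eta)$. By \eqref{c1}, $\|W-\bar W\|_{L^1}\le C(y+\eta)$. Splitting $W$ into $W-\bar W$ and $\bar W$, we obtain
\[
\Big|\int W\cdot(F-\bar x)\Big|+\Big|\int W\cdot J(F-\bar x)\Big|\le C(y+\eta+b\sqrt y).
\]
Now \eqref{c2} gives $b^2\le C(y+\eta)$, and then \eqref{W} gives $y'\le C(y+\eta)$. Hence $y\le C\eta$ on $[0,T]$. By \eqref{W} again, $F-\bar x\to0$ weakly in $L^2(\mathbb D\times(0,T))$ as $\eta\to0$.

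Undo the rotation and let $N\to\infty$, with $\eta=\eta(N)$ small enough. The data converge to the uniform measure on the circle, and the flows converge weakly in $L^2(\mathbb D\times(0,T))$ to $\frac23R_{t/3}\,x/|x|$. At each time this limit has squared norm $4\pi/9$, whereas $\|F^n_t\|_{L^2}^2=\pi/2$. So no subsequence converges strongly on a set of times of positive measure.
\end{proof}

The sheet itself does have a Lagrangian flow, the differential rotation $F_t(x)=R_{(1-|x|)t}\,x$ in the disk. It is only stability that fails.

\begin{obs}
Being layered is not necessary for stability. For $k\ge1$, let $U_k$ be the set of measures that have a neighborhood with the following property: the Lagrangian flows of all bounded, compactly supported densities in it can be covered by finitely many balls of radius $1/k$ in $C([0,T];L^1)$. The set $U_k$ is open, and every point of $\bigcap_kU_k$ is stable. If $\alpha_0\notin U_k$, one can choose inductively a $1/k$-separated sequence of flows with data converging to $\alpha_0$. So the stable measures form a $G_\delta$ set, which is dense by Theorem \ref{main}.

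Now consider the measures giving mass more than $|\Omega|-1/k$ to $O\times\R$, for some open $O\subset\R^2$ of area less than $1/k$. They also form a dense open set. By Baire's theorem, a generic element of $\M$ is stable and has a singular horizontal marginal.
\end{obs}

We close with what remains open. Theorems \ref{main} and \ref{nec} decide stability for all measures made of densities, smooth sheets, filaments and point masses, but they do not characterize it in all of $\M$. In particular, we have not settled whether essential injectivity of $\nabla P_0$ is sufficient.

\end{document}
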